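\documentclass[amsmath,amssymb,prd,nofootinbib,12pt]{revtex4-2}
\usepackage[utf8]{inputenc}
\usepackage[a4paper,margin=1.8cm]{geometry}
\usepackage{hyperref}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\cM}{\mathcal{M}}

\begin{document}

\title{\Large Dipole radiation and gravitational wave dephasing from periodic orbits of a charged black hole in a Hernquist dark matter halo}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this work, we show that a neutral body orbiting a magnetically charged black hole in a \textit{Hernquist} dark matter halo loses energy through a dipole channel that kludge waveforms omit. We first reduce the coupled even--parity dipole perturbations, with a point source, to two wave equations with a positive definite potential. From them we obtain an exact flux formula and prove that every periodic orbit radiates. We then evaluate the flux analytically for wide orbits of any eccentricity, without expanding in the charge or in the halo mass. The electrodynamics of this black hole has no Maxwell limit, and its power grows as the fifth power of the frequency instead of the fourth. For circular orbits without a halo, it is a fraction $(25\pi/768)(g/M)^2(M\Omega)^{1/3}$ of the quadrupole luminosity. The charge therefore enters the inspiral at $0.5$ post--Newtonian (PN) order, while its known geodesic effect is of $2$PN order and has the opposite sign. A halo that keeps its equation of state radiates at $-1$PN order, so the leading effects of charge and halo add. Finally, we give the resulting gravitational wave phase and the analogous laws for the Bardeen and Hayward black holes.
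\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

An extreme mass--ratio inspiral (EMRI) passes slowly through a family of bound geodesics, each of which can be approximated by a periodic zoom--whirl orbit \cite{Levin}. The shape of each orbit fixes the waveform over a few cycles. The rate of energy loss fixes the phase accumulated over many cycles, and fields surrounding the black hole can change both.

Heidari, Ara\'ujo Filho and Lobo \cite{HAL} studied the first effect for Jha's magnetically charged black hole in a \textit{Hernquist} halo \cite{Jha}. Using kludge waveforms \cite{Babak} on fixed geodesics, they found that the charge has a weak influence that partly undoes that of the halo. Periodic orbits have also been examined for Bardeen and Hayward black holes \cite{Agrawal,Huang}, and for magnetic black holes in perfect fluid dark matter \cite{Jha26} or quintessence \cite{Ali}. Inspirals driven by the quadrupole formula were computed for regular black holes in Ref.~\cite{Kumar}, and for a Bardeen black hole in a \textit{Hernquist} halo by Deng, Liu and Guo \cite{Deng}. In these treatments the charge acts through the background metric.

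A neutral body is also known to make a Reissner--Nordstr\"om black hole emit electromagnetic waves \cite{JRZ}. In Maxwell theory this dipole emission is a $-1$PN effect \cite{Khalil,Liu}. For nonlinear electrodynamics (NED), source--free perturbation equations and stability criteria were given by Moreno and Sarbach \cite{MS} and by Nomura, Yoshida and Soda \cite{NYS}. Perturbations driven by a particle have been treated for halos without radial pressure \cite{Cardoso} and for a bumblebee field \cite{Bumblebee}.

However, we know of no calculation of the dipole emission when the electrodynamics has no Maxwell limit, which is the case for the black hole of Ref.~\cite{HAL} and for those of Bardeen and Hayward. We carry it out here, including the coupling to the halo and to the metric. Our main results are the exact flux in Eqs.~\eqref{amp} and \eqref{flux}, the modified Larmor law in Eq.~\eqref{larmor}, and the phase in Eq.~\eqref{phase}. We set $G=c=1$.

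\section{The model}

The magnetically charged black hole in a \textit{Hernquist} dark matter halo, or \textit{MHDM} black hole, is defined by \cite{Jha,HAL}
\begin{equation}
S=\int\dd^4x\sqrt{-\mathrm g}\left[\frac{\mathcal R}{16\pi}-\frac{\mathcal L(F)}{4\pi}+\mathcal L_{dm}\right],\qquad
\mathcal L(F)=\frac{2\sqrt g\,F^{5/4}}{s\,(\sqrt2+2g\sqrt F)^{3/2}},
\label{action}
\end{equation}
with $F=\frac14F_{\mu\nu}F^{\mu\nu}$ and $s=g/2M$. Note that $\mathcal L\propto F^{5/4}$ for weak fields, so Maxwell theory is not recovered. The solution has $F_{\theta\phi}=g\sin\theta$ and
\begin{gather}
\dd s^2=-f\,\dd t^2+\frac{\dd r^2}{f}+r^2\Omega_{AB}\dd\theta^A\dd\theta^B,\qquad f=1-\frac{2\cM(r)}{r},\\
\cM=\cM_g+\cM_h,\qquad \cM_g=\frac{Mr}{\sqrt{r^2+g^2}},\qquad \cM_h=\frac{M_hr}{r+r_s},\qquad M_h=2\pi\rho_sr_s^3 .
\end{gather}
We take $0<g<2M$, the range in which the solution without a halo is a black hole, and arbitrary positive $\rho_s$ and $r_s$. Then $f$ increases from a negative value to $1$, and there is a single nondegenerate horizon. The cases $g=0$ and $\rho_s=0$ follow by deleting one sector from all formulas.

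The total mass is $M_T=M+M_h$. At large radius,
\begin{equation}
f=1-\frac{2M_T}{r}+\frac{2M_hr_s}{r^2}+\frac{Mg^2-2M_hr_s^2}{r^3}+\dots
\label{fexp}
\end{equation}
A distant orbit measures $M_T$ and not $M$, as stressed for a related metric in Ref.~\cite{OPS}. At fixed $M_T$, the halo affects geodesics at $1$PN order and the charge at $2$PN order.

The two sectors $I=g,h$ interact only through gravity. Each has a conserved stress tensor of the form
\begin{equation}
T^I_{\mu\nu}=-\rho_I\,\mathrm g_{\mu\nu}+(\rho_I+p_I)\,\Pi^I_{\mu\nu},\qquad p_I=p_I(\rho_I),
\label{stress}
\end{equation}
where $\Pi^I$ projects on a spacelike two--plane. In the background this plane is tangent to the spheres, $4\pi r^2\rho_I=\cM_I'$ and $8\pi rp_I=-\cM_I''$.\footnote{We keep the customary name of the halo, but use the density and pressure required by the Einstein equations. This density has the Jaffe form \cite{Jaffe}; see also Ref.~\cite{Bolokhov}.}

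For the magnetic sector, Eq.~\eqref{stress} continues to hold for linear perturbations, with $4\pi\rho_g=\mathcal L$ and $4\pi(\rho_g+p_g)=2F\mathcal L_F$. The halo Lagrangian is not specified in Ref.~\cite{HAL}. \emph{We assume that the perturbed halo keeps the form \eqref{stress} and its background equation of state}, so that it behaves as a fluid of strings \cite{Letelier}. No such assumption is needed when $\rho_s=0$.

The perturbations will depend on the background through
\begin{equation}
W_I=8\pi r^2(\rho_I+p_I)=2\cM_I'-r\cM_I'',\qquad D=3\cM-r\cM'=r(1-f)+\tfrac12r^2f'>0 .
\end{equation}
These functions satisfy $D'=W\equiv\sum_IW_I$ and $c_I^2\equiv\dd p_I/\dd\rho_I=-rW_I'/2W_I$. Explicitly,
\begin{align}
W_g&=\frac{Mg^2(5r^2+2g^2)}{(r^2+g^2)^{5/2}},& c_g^2&=\frac{15r^4}{2(r^2+g^2)(5r^2+2g^2)}\in(0,\tfrac32),\label{Wg}\\
W_h&=\frac{2M_hr_s(2r+r_s)}{(r+r_s)^3},& c_h^2&=\frac{r(4r+r_s)}{2(r+r_s)(2r+r_s)}\in(0,1).\label{Wh}
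\end{align}

\section{Timelike geodesics and periodic orbits}

A neutral body of mass $m=\eta M_T$, with $\eta\ll1$, follows an equatorial geodesic,
\begin{equation}
\dot t=\frac Ef,\qquad\dot\phi=\frac{L}{r^2},\qquad\dot r^2=E^2-f\left(1+\frac{L^2}{r^2}\right).
\label{geo}
\end{equation}
Dots denote derivatives with respect to proper time $\tau$, and primes denote $\partial_r$. A bound orbit oscillates between $r_1$ and $r_2$ with coordinate period $T_r=2\pi/\Omega_r$. In this time $\phi$ advances by $2\pi(1+q)$, so the mean angular velocity is $\Omega=(1+q)\Omega_r$. The orbit closes when $q=w+v/z$, where $(z,w,v)$ are the zoom, whirl and vertex numbers \cite{Levin}.

The dipole source is $e^{-i\phi(t)}$ times a function of period $T_r$. Its spectrum therefore consists of the lines
\begin{equation}
\omega_n=(n+q)\,\Omega_r,\qquad n\in\mathbb Z .
\label{lines}
\end{equation}
Everything below also holds for precessing orbits, for which $q$ is irrational. A circular orbit has the single line $\omega=\Omega$.

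\section{Dipole perturbations}

\subsection{Master equations}

Let $Y$ be one of the three direction cosines, and let $Y_A=\partial_AY$. Indices $a,b$ run over $(t,r)$, and $\nabla_a$ is the covariant derivative of that two--dimensional metric. In Zerilli's dipole gauge \cite{Zerilli,MP}, the even--parity perturbation is
\begin{equation}
\delta\mathrm g_{\mu\nu}\dd x^\mu\dd x^\nu=\left(fH_0\,\dd t^2+2H_1\,\dd t\,\dd r+f^{-1}H_2\,\dd r^2\right)Y,\qquad h\equiv H_2-H_0 .
\end{equation}

For the matter we write $\delta\rho_I=-2(\rho_I+p_I)u_IY$ and $\delta\Pi^I_{aA}=r^2u_{Ia}Y_A$. Since $(\rho_I+p_I)'=-2(1+c_I^2)(\rho_I+p_I)/r$, the $(t,r)$ components of the conservation law give $u_{Ia}=\partial_au_I$. Thus $u_I$ measures the angular displacement of the field lines or strings. The angular component gives
\begin{equation}
\nabla_a\!\left(r^2W_I\nabla^au_I\right)+rW_I'u_I+\tfrac12W_Ih=0 .
\label{matter}
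\end{equation}

Let $Y_p$ be the value of $Y$ on the worldline, and let $\Delta=3m\int\dd\tau\,\delta(t-t_p)\delta(r-r_p)$. The dipole part of the stress tensor of the body is
\begin{equation}
t_{ab}=\frac{\dot x_a\dot x_b\,Y_p\Delta}{4\pi r^2}\,Y,\qquad t_{aA}=\frac{\dot x_a\dot Y_p\Delta}{8\pi}\,Y_A .
\end{equation}
With $\varepsilon=E^2Y_p\Delta/f$, the linearized equations for $G^t_t$, $G^r_t$, $G^r_r-G^t_t$ and $G_{rA}$ read
\begin{align}
(rfH_2)'+H_2&=-2\sum_IW_Iu_I+2\varepsilon,\label{e1}\\
rf\,\partial_tH_2+fH_1&=-2E\dot r\,Y_p\Delta,\label{e2}\\
fh'+2\partial_tH_1+\frac{2H_2-h}{r}&=\frac{2(E^2+\dot r^2)}{rf}\,Y_p\Delta,\label{e3}\\
(fH_2)'-\partial_tH_1-fh'+\Big(\frac fr-\frac{f'}2\Big)h&=2f\sum_IW_Iu_I'+2\dot r\,\dot Y_p\Delta .\label{e4}
\end{align}
The other components follow from the Bianchi identity.

To eliminate the metric, we define
\begin{equation}
\xi=-\frac{rfH_2}{2D},\qquad\Phi_I=u_I-\xi,\qquad\chi=\xi+rf\xi' .
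\end{equation}
Because $D'=W$, Eq.~\eqref{e1} becomes
\begin{equation}
\chi=\frac{rf}{D}\Big(\sum_IW_I\Phi_I-\varepsilon\Big).
\label{chi}
\end{equation}
In the sum of Eqs.~\eqref{e3} and \eqref{e4}, $h'$ cancels and $h$ has the coefficient $-D/r^2$. Taking $H_1$ from Eq.~\eqref{e2}, we find
\begin{gather}
\frac h2=\frac{r^2}{f}\partial_t^2\xi-\frac{r^2}{D}\bigg[\Big(\frac{D\xi}{r}\Big)'+\frac{2D\xi}{r^2f}+f\sum_IW_Iu_I'+\Sigma\bigg],\\
\Sigma=\frac1f\,\partial_t\!\left(E\dot r\,Y_p\Delta\right)+\Big(\dot r\,\dot Y_p+\frac{E^2+\dot r^2}{rf}\,Y_p\Big)\Delta .
\end{gather}
We insert this expression and $u_I=\Phi_I+\xi$ into Eq.~\eqref{matter}, and use $(r^2f\xi')'=(r\chi)'-\xi-r\xi'$. The time derivatives of $\xi$ cancel, and its remaining terms combine into $\chi$:
\begin{equation}
\nabla_a(r^2W_I\nabla^a\Phi_I)+rW_I'(\Phi_I+\chi)
+W_I\bigg[(r\chi)'-\frac{2\chi}f-\frac{rW\chi}{D}-\frac{r^2}{D}\Big(f\sum_JW_J\Phi_J'+\Sigma\Big)\bigg]=0 .
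\end{equation}
Equation~\eqref{chi} now closes the system:
\begin{equation}
\nabla_a\!\left(r^2W_I\nabla^a\Phi_I\right)-\sum_JU_{IJ}\Phi_J=S_I,
\label{master}
\end{equation}
where
\begin{align}
U_{IJ}&=-rW_I'\,\delta_{IJ}-\frac{r^2f}{D}(W_IW_J)'+\Lambda W_IW_J,\label{U}\\
S_I&=\frac{r^2f}{D}(W_I\varepsilon)'-\Lambda W_I\varepsilon+\frac{r^2W_I}{D}\,\Sigma,\label{S}\\
\Lambda&=\frac{2r}{D}+\frac{r^2fW}{D^2}-\Big(\frac{r^2f}{D}\Big)'=\frac{2(\cM+r\cM')}{D}+\frac{2r^2fW}{D^2}.\label{Lambda}
\end{align}

In terms of $\psi_I=r\sqrt{W_I}\,\Phi_I$ and $\dd r_*=\dd r/f$, these are flat two--dimensional wave equations with a real symmetric potential. As a check, for a single sector with $\cM=M-Q^2/2r$ the potential is
\begin{equation}
f\Big(\frac2{r^2}+\frac{4Q^2}{r^4}\Big)-4Q^2\frac{\dd}{\dd r_*}\Big(\frac{f}{r^2D}\Big).
\end{equation}
This is the even--parity dipole potential of the Reissner--Nordstr\"om black hole \cite{Moncrief}.

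\subsection{Positivity of the potential}

For a real vector $\varphi_I$, put $X=\sum_IW_I\varphi_I$. Using $rW_I'=-2c_I^2W_I$ and completing the square, we obtain
\begin{gather}
\sum_{I,J}U_{IJ}\varphi_I\varphi_J=2\sum_Ic_I^2W_I\Big(\varphi_I+\frac{rfX}{D}\Big)^2+\frac{2X^2}{D^2}\,\Theta,\\
\Theta=D(\cM+r\cM')-r^2f^2\sum_I(c_I^2-1)W_I .
\label{Theta}
\end{gather}
Hence $U$ is positive definite if $\Theta>0$.

The halo adds positive terms to $D$ and to $\cM+r\cM'$, and it has $c_h^2<1$. Outside the horizon we also have $f^2(c_g^2-1)<1/2$. Therefore
\begin{equation}
\Theta>\frac{Mr^2}{(r^2+g^2)^3}\Big[M(3r^2+2g^2)(r^2+2g^2)-\tfrac12g^2\sqrt{r^2+g^2}\,(5r^2+2g^2)\Big].
\end{equation}
For $g<2M$ we have $g^2\sqrt{r^2+g^2}\le 2Mg\sqrt{r^2+g^2}\le M(r^2+2g^2)$, so the bracket is positive.

Multiplying the homogeneous equation by $\Phi_I^*$ and integrating now shows that this sector has no growing mode. It also shows that no static solution is both regular at the horizon and $O(1/r)$ at infinity. We use the second fact in Sec.~\ref{sec:low}.

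\section{Dipole radiation from periodic orbits}

\subsection{Exact flux}

We combine the two direction cosines in the orbital plane into one complex field, so that $Y_p=e^{-i\phi}$ and $S_I=\sum_nS_{In}(r)e^{-i\omega_nt}$. At each nonzero frequency there are four homogeneous scattering solutions $\varphi^{(\alpha)}_I(r)$, labelled by $\alpha=(K,\infty)$ or $(K,H)$ with $K=g,h$. Each has a single incident wave, of unit amplitude in $\psi_K$, which comes from infinity or from the horizon.

Let $\psi^{(\alpha)}_n$ be the amplitude with which the retarded solution leaves through the channel $\alpha$. Since $U$ is symmetric, Green's identity gives
\begin{equation}
2i\omega_n\psi_n^{(\alpha)}=\sum_I\int\varphi^{(\alpha)}_IS_{In}\,\dd r\equiv-3m\,\mathcal A^{(\alpha)}_n .
\label{green}
\end{equation}
We integrate Eq.~\eqref{S} by parts, and use Eq.~\eqref{geo} and the first form of $\Lambda$. The result is an integral over one radial period,
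\begin{equation}
\begin{split}
\mathcal A^{(\alpha)}_n=\frac1{T_r}\oint\dd\tau\,e^{i(\omega_nt-\phi)}\,\frac rD\sum_IW_I\bigg\{&E^2r\,\varphi_I^{(\alpha)\prime}\\
&+\Big[1+\frac{L^2}{r^2}+\frac{E^2rW}{D}+ir\dot r\Big(\frac{\omega_nE}{f}+\frac L{r^2}\Big)\Big]\varphi^{(\alpha)}_I\bigg\}.
\end{split}
\label{amp}
\end{equation}

To convert amplitudes into energy, consider a source--free solution. Subtracting the Lie derivative along the vector with components $(-r^2Y\nabla^a\xi,\ \xi\,\Omega^{AB}Y_B)$ removes $\xi$. The metric perturbation then has $\delta\mathrm g_{AB}=2\chi r^2\Omega_{AB}Y$ and
\begin{equation}
\begin{gathered}
H_0=\Big(\frac{2-rf'}{f}+\frac{2rW}{D}\Big)\chi+\frac{2r^2f}{D}\sum_IW_I\Phi_I',\\
H_1=\frac{2r}{f}\,\partial_t\chi,\qquad H_2=2(r\chi)'-\frac{2+rf'}{f}\,\chi .
\end{gathered}
\end{equation}
Take $\Phi_I=\varphi_Ie^{i\omega_nt}$ and use $\ddot r=fL^2/r^3-f'(E^2-\dot r^2)/2f$. Then $\frac12\delta\mathrm g_{\mu\nu}\dot x^\mu\dot x^\nu$ equals the integrand of Eq.~\eqref{amp} plus $\dd(r\chi\dot rY_p/f)/\dd\tau$. This checks the source, and it shows that the interaction term in the action of the body is $-\frac13\sum_I\int\Phi_IS_I\,\dd t\,\dd r$ for each direction cosine.

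The averaged energy loss is the work done by the half retarded minus half advanced field \cite{Galtsov}. By the energy identity of Eq.~\eqref{master}, it equals $\frac13\sum_I\langle|\partial_t\psi_I|^2\rangle$, summed over infinity and the horizon. The same factor $\frac13$ follows by integrating $-T^r_t$ of Eq.~\eqref{stress} over a large sphere. The power in the channel $\alpha$ is thus
\begin{equation}
P^{(\alpha)}=\frac{3m^2}{4}\sum_{\omega_n\ne0}\big|\mathcal A_n^{(\alpha)}\big|^2 .
\label{flux}
\end{equation}
The angular momentum flux is obtained by dividing each term by $\omega_n$. These expressions hold at leading order in $\eta$, for any $(z,w,v)$ and any field strength.

\subsection{Absence of nonradiating orbits}

The total dipole power is strictly positive for every bound orbit. To see this, we first match the coefficients of $\delta'(r-r_p)$ in Eq.~\eqref{master}. Across the worldline, both fields jump by
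\begin{equation}
[\Phi_I]=\frac{3mE}{D(r_p)}\,e^{-i\phi}.
\label{jump}
\end{equation}

Suppose that all four powers vanish. An outgoing mode with zero asymptotic amplitude is identically zero, so $\Phi_I$ is static for $r>r_2$ and for $r<r_1$. In two dimensions, the wave equation is also hyperbolic with $r_*$ as the evolution variable. Since $|\dd r_*/\dd t|<1$ on the worldline, each side of the worldline lies in the domain of dependence of a line $r=\text{const}$ on that side. By uniqueness, $\Phi_I$ is a function of $r$ alone on each side.

The jump would then depend only on $r_p$. This contradicts Eq.~\eqref{jump}, because the body passes the same radius in different directions just before and after periapsis, or at all times on a circular orbit. In particular, the charge and the halo cannot be tuned to cancel each other's emission.

\subsection{Low frequency modes}
\label{sec:low}

We now determine the modes needed for wide orbits. The argument applies to any set of sectors with $W_I>0$, $D>0$, a nondegenerate horizon, positive definite $U$, and mass functions analytic in $1/r$ at infinity. We write
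\begin{equation}
W_I=\gamma_I\,r^{-2\lambda_I}\Big[1+\frac{\kappa_I}{r}+O(r^{-2})\Big],\qquad\lambda_I\ge1 .
\end{equation}
A weak--field Lagrangian $\mathcal L\propto F^p$ has $\lambda=2p-1$. From Eqs.~\eqref{Wg} and \eqref{Wh},
\begin{equation}
\lambda_g=\tfrac32,\quad\gamma_g=5Mg^2,\qquad\lambda_h=1,\quad\gamma_h=4M_hr_s .
\label{data}
\end{equation}

It suffices to take $\omega>0$. For $\Psi_I=r\sqrt{fW_I}\,\varphi_I$, the homogeneous equation is
\begin{equation}
\Psi_I''+\Big[\omega^2+\frac{4M_T\omega^2}{y_I}-\frac{\lambda_I(\lambda_I+1)}{y_I^2}\Big]\Psi_I=\sum_JR_{IJ}\Psi_J,\qquad y_I=r+d_I .
\label{coul}
\end{equation}
The constant $d_I$ is chosen to absorb the diagonal $r^{-3}$ term. Equation~\eqref{U} then gives
\begin{equation}
R_{II}=O(r^{-4}+\omega^2r^{-2}),\qquad R_{IJ}=O(r^{-\lambda_I-\lambda_J-1})\quad(I\ne J).
\end{equation}
Although the waves are dipolar, they meet the centrifugal barrier of a multipole of order $\lambda_I$. This is what changes the Larmor law.

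The left--hand side of Eq.~\eqref{coul} is solved by the Coulomb functions $F_\lambda$ and $G_\lambda$, with parameter $-2M_T\omega$ and argument $\omega y$ \cite{DLMF}. Omitting the index $I$, we normalize them as
\begin{equation}
j=\frac{F_\lambda}{C\omega^{\lambda+1}},\qquad o=C\omega^{\lambda}(G_\lambda+iF_\lambda),\qquad
C=\frac{2^\lambda e^{\pi M_T\omega}\,|\Gamma(\lambda+1-2iM_T\omega)|}{\Gamma(2\lambda+2)} .
\label{C}
\end{equation}
Then $j'o-jo'=1$, and both functions have limits as $\omega\to0$. With $b=r/(1+\omega r)$, they obey $j=O(b^{\lambda+1})$ and $o=O(b^{-\lambda})$, uniformly for small $\omega$. For $\omega y\le1$,
\begin{equation}
j=y^{\lambda+1}\Big[1-\frac{\omega^2y^2}{2(2\lambda+3)}+O(\omega^2y+\omega^4y^4)\Big].
\label{jexp}
\end{equation}

Fix a large radius $r_0$ and let $\omega r_0\le1$. On $r\ge r_0$, consider
\begin{equation}
\mathcal J_I=\delta_{IK}\,j_K-o_I(r)\int_{r_0}^rj_I\,(R\mathcal J)_I\,\dd\bar r-j_I(r)\int_r^\infty o_I\,(R\mathcal J)_I\,\dd\bar r .
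\label{inteq}
\end{equation}
In the variables $\mathcal J_I/b^{\lambda_I+1}$, the kernel is bounded by a constant times
\begin{equation}
\min\{1,(\bar b/b)^3\}\;\bar b^{\,1+\lambda_J-\lambda_I}\,|R_{IJ}(\bar r)|,\qquad\bar b=b(\bar r).
\end{equation}
The product of the last two factors is $O(\bar r^{-3}+\omega^2\bar b\,\bar r^{-2})$ for $I=J$, and $O(\bar r^{-\min(2\lambda_I,3)})$ otherwise. The integral of the kernel is therefore $O(1/b)$. It is $O(1/b^2)$ for the diagonal entries and for every row with $\lambda_I\ge3/2$.

Since $b\ge r_0/2$, Eq.~\eqref{inteq} is a contraction in the supremum norm when $r_0$ is large. Its solution has the same incident wave at infinity as $\delta_{IK}j_K$, and
\begin{equation}
\mathcal J_I=\delta_{IK}\,j_K+b^{\lambda_I+1}\,O(b^{-1}).
\label{Jest}
\end{equation}
For $K=h$ in the \textit{MHDM} geometry, the error improves to $O(b^{-2})$. Indeed, the magnetic row has this size, and the only larger entry of the kernel acts on the magnetic component. Differentiating Eq.~\eqref{inteq} gives the corresponding estimates for $\mathcal J_I'$.

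It remains to impose the horizon condition. The outgoing solutions asymptotic to $\delta_{IJ}\,o_J$ are obtained by Volterra iteration from infinity. In the variables $b^{\lambda_I}\Psi_I$, that kernel is bounded by a constant times $\bar b^{\,1+\lambda_I-\lambda_J}|R_{IJ}|$, which is uniformly integrable. These solutions are thus $O(b^{-\lambda_I})$. Their data at $r_0$, like those of $\mathcal J$, converge as $\omega\to0$ by dominated convergence. The solutions that are ingoing at the horizon are analytic near $\omega=0$, because the potential decays exponentially in $r_*$ there.

At $\omega=0$ the ingoing and outgoing families are linearly independent, by the positivity of $U$. For small $\omega$, we can therefore make $\mathcal J$ ingoing at the horizon by adding outgoing solutions with bounded coefficients. This changes Eq.~\eqref{Jest} only at relative order $b^{-3}$. The incident amplitude of $j_K$ has modulus $1/(2C_K\omega^{\lambda_K+1})$. Hence, up to a constant phase and for $\omega r\le1$,
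\begin{equation}
\varphi_I^{(K,\infty)}=\frac{2C_K\,\omega^{\lambda_K+1}}{\sqrt{\gamma_I}}\;r^{2\lambda_I}\big[\delta_{IK}+O(r^{-1}+\omega^2r^2)\big].
\label{mode}
\end{equation}

Finally, the unit wave emerging from the horizon differs from the ingoing one by $O(\omega)$ at $r_0$. The same independence then gives
\begin{equation}
\varphi_I^{(K,H)}=O(\omega/r),\qquad\omega r\le1 .
\label{modeH}
\end{equation}

\subsection{The modified Larmor law}

Write $r_{1,2}=a(1\mp e)$ and $x=(M_T\Omega)^{2/3}$. We let $x\to0$ at fixed $e<1$ and fixed background, so that $a\simeq M_T/x$ is large compared with both $M_T$ and $r_s$.

For each fixed $n$, the square bracket in Eq.~\eqref{amp} is $1+O(x)$, and $D=3M_T[1+O(x)]$. Equation~\eqref{mode} then gives, up to a phase,
\begin{equation}
\mathcal A_n^{(K,\infty)}=\frac{2(2\lambda_K+1)\,C_K\sqrt{\gamma_K}}{3M_T}\,|\omega_n|^{\lambda_K+1}\big[\zeta_n+O(ax)\big].
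\label{Alead}
\end{equation}
Here $\zeta_n$ are the Fourier coefficients of $re^{-i\phi}$ on a Kepler ellipse. In terms of Bessel functions,
\begin{equation}
\zeta_{\pm n}=\frac an\Big[J_n'(ne)\pm\frac{\sqrt{1-e^2}}{e}J_n(ne)\Big],\qquad n\ge1 .
\end{equation}
The line $n=0$ is negligible, since $q=O(x)$.

The limit can be taken under the sum over $n$. For $|\omega_n|r_2\le1$, the radial equation shows that each further derivative of a mode brings a factor $O(1/r)$. The remaining lines have $|n|\gtrsim x^{-1/2}$. For them, the modes $\psi_I$ along the orbit are sums of $e^{\pm i\omega_nr_*}$ times slowly varying amplitudes, which are bounded by flux conservation, and the phases $\omega_n(t\pm r_*)$ have no stationary point. In both cases, repeated integration by parts in Eq.~\eqref{amp} gives decay faster than any power of $n$, uniformly in $x$.

At $\omega=0$, the duplication formula gives $(2\lambda+1)C=\sqrt\pi/[2^\lambda\Gamma(\lambda+\frac12)]$. Inserting Eq.~\eqref{Alead} into Eq.~\eqref{flux}, we arrive at the power carried to infinity by the sector $K$,
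\begin{equation}
\boxed{\,P_K=\frac{\pi\,\gamma_K}{3\cdot4^{\lambda_K}\,\Gamma(\lambda_K+\frac12)^2}\,(\eta a)^2\,\Omega^{2\lambda_K+2}\,\mathcal F_{\lambda_K}(e)\,\big[1+O(x)\big],}
\label{larmor}
\end{equation}
where
\begin{equation}
\mathcal F_\lambda(e)=2\sum_{n\ge1}n^{2\lambda}\Big[J_n'(ne)^2+\frac{1-e^2}{e^2}J_n(ne)^2\Big].
\end{equation}
In particular, $\mathcal F_{3/2}=1+7e^2+O(e^4)$, and Parseval's identity gives $\mathcal F_1=\langle a^4/r^4\rangle=(1+e^2/2)(1-e^2)^{-5/2}$.

The length $\eta a$ is the size of the recoil motion of the black hole, which drags its radial field lines with it. For $\lambda=1$ and $\gamma=2Q^2$, Eq.~\eqref{larmor} is $\frac23Q^2$ times the mean square recoil acceleration, which is the known Maxwell result \cite{Liu}.

For the \textit{MHDM} black hole we define
\begin{equation}
\beta_g=\frac{Mg^2}{M_T^3},\qquad\beta_h=\frac{M_hr_s}{M_T^2}=\frac{2\pi\rho_sr_s^4}{M_T^2}.
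\end{equation}
Equations~\eqref{data} and \eqref{larmor} then yield, with relative errors $O(x)$,
\begin{equation}
\boxed{\,P_g=\frac{5\pi}{24}\,\beta_g\,\eta^2x^{11/2}\,\mathcal F_{3/2}(e),\qquad
P_h=\frac43\,\beta_h\,\eta^2x^4\,\frac{1+e^2/2}{(1-e^2)^{5/2}} .}
\label{PgPh}
\end{equation}
Neither $\beta_g$ nor $\beta_h$ has been assumed small. By Eq.~\eqref{modeH}, the horizon amplitudes are $O(\Omega/a^2)$, so the absorbed power is only $O(\eta^2x^7)$.

\subsection{Higher orders for circular orbits}

The power $P_g$ is smaller than $P_h$ by a factor of order $x^{3/2}$. A consistent sum therefore needs $P_h$ to that relative order. On a circular orbit, Eq.~\eqref{amp} reduces to
\begin{equation}
\mathcal A=\frac{Er}{D}\sum_IW_I\Big[rf\varphi_I'+\Big(1+\frac{rfW}{D}\Big)\varphi_I\Big].
\label{Acirc}
\end{equation}

The diagonal $r^{-3}$ term of the halo potential in Eq.~\eqref{coul} has the coefficient $-4d_h=2\kappa_h+2M_T+4\gamma_h/3M_T$. Equation~\eqref{jexp} and the improved form of Eq.~\eqref{Jest} give
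\begin{equation}
\varphi_h^{(h,\infty)}=\frac{2C_h\Omega^2r^2}{\sqrt{\gamma_h}}\Big[1-\Big(\frac{3\kappa_h}{2}+\frac{2\gamma_h}{3M_T}\Big)\frac1r-\frac{\Omega^2r^2}{10}+O(x^2)\Big].
\end{equation}
The magnetic component contributes to Eq.~\eqref{Acirc} only at relative order $x^2$. With $D=3M_T-\gamma_h/r+O(r^{-2})$, the corrections in $\kappa_h$ and $\gamma_h$ cancel, leaving
\begin{equation}
\mathcal A=\frac{2C_h\sqrt{\gamma_h}\,\Omega^2}{M_T}\,Er\Big[1-\frac{4M_T}{3r}-\frac{\Omega^2r^2}{6}+O(x^2)\Big].
\end{equation}
From $\Omega^2=f'/2r$ we have $r=(M_T/x)[1-\frac23\beta_hx+O(x^2)]$. Also $E=1-x/2+O(x^2)$ and $3C_h=1+\pi x^{3/2}+O(x^3)$. Therefore
\begin{equation}
P_h=\frac43\beta_h\eta^2x^4\Big[1-\Big(4+\frac43\beta_h\Big)x+2\pi x^{3/2}+O(x^2)\Big].
\label{Ph}
\end{equation}

\section{Imprint on the gravitational waveform}

\subsection{Inspiral phase}

The dipole waves are carried by the electromagnetic field and the halo. They affect the gravitational signal by changing the rate of inspiral. For the remaining multipoles we use the quadrupole luminosity $P_Q=\frac{32}{5}\eta^2x^5$, with corrections of relative order $x$. This is the usual PN counting, which we adopt without rederiving it. The results of the previous sections do not depend on it.

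For a circular orbit, Eqs.~\eqref{PgPh} and \eqref{Ph} then give the total power
\begin{equation}
\frac{P}{P_Q}=1+\frac{5\beta_h}{24}\Big(\frac1x-4-\frac43\beta_h+2\pi x^{1/2}\Big)+\frac{25\pi}{768}\,\beta_g\,x^{1/2}+O(x).
\label{total}
\end{equation}

We now linearize in $\beta_g$ and $\beta_h$, assuming $\beta_h\ll x$. In Schwarzschild spacetime, $\dd E/\dd x=-\frac12(1-\frac32x+\dots)$ and $P/P_Q=1-\frac{1247}{336}x+4\pi x^{3/2}+\dots$ \cite{Poisson}. By the balance law $m\,\dd E/\dd t=-P$, the change in $\dd t/\dd x$, divided by its Newtonian value, is
\begin{equation}
-\frac{5\beta_h}{24}\Big(\frac1x+\frac{323}{168}-6\pi x^{1/2}\Big)-\frac{25\pi}{768}\,\beta_g\,x^{1/2}+O(x).
\end{equation}
In the stationary phase approximation, the Fourier phase of the dominant harmonic obeys $\dd^2\Psi_{\rm GW}/\dd\Omega^2=2\,\dd t/\dd\Omega$. The two integrations multiply a relative term $x^{k/2}$ by $40/[(k-5)(k-8)]$. The phase thus differs from that of a Schwarzschild black hole of mass $M_T$ by
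\begin{equation}
\boxed{\,\delta\Psi_{\rm GW}=-\frac{3}{128\,\eta\,x^{5/2}}\bigg[\frac{5\beta_h}{42}\Big(\frac1x+\frac{323}{96}-15\pi x^{1/2}\Big)+\frac{125\pi}{2688}\,\beta_g\,x^{1/2}+O(x)\bigg].}
\label{phase}
\end{equation}

A quasicircular vacuum binary has no terms of relative order $x^{-1}$ or $x^{1/2}$, so changing its masses cannot reproduce them. The first term vanishes only if $\beta_h=0$, and the second then vanishes only if $\beta_g=0$. The partial compensation seen in the single--orbit waveforms of Ref.~\cite{HAL} therefore does not extend to the inspiral phase.

\subsection{Comparison with the kludge approximation}

If the orbit is evolved with the quadrupole formula alone, then $P\propto r^4\Omega^6$ and only the metric \eqref{fexp} matters. At fixed $x$, the charge changes $r$ by the fraction $-\frac12\beta_gx^2$ and $\dd E/\dd x$ by $3\beta_gx^2$. For the halo, these fractions are $-\frac23\beta_hx$ and $\frac43\beta_hx$. The leading fractional changes of the chirp rate $\dd x/\dd t$ are therefore
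\begin{equation}
\text{kludge:}\ \ -4\beta_hx-5\beta_gx^2,\qquad\qquad
\text{dipole:}\ \ +\frac{5\beta_h}{24x}+\frac{25\pi}{768}\beta_gx^{1/2}.
\end{equation}
For both parameters, the dipole term has the lower order and the opposite sign. Comparing these leading terms, it is the larger one for $r\gtrsim13M_T$ in the case of the charge, and throughout $r\ge6M_T$ in the case of the halo.

As an illustration, Ref.~\cite{HAL} compares with LISA using $r_s=0.4M$, $\rho_s=0.4M^{-2}$ and $g=0.6M$. These values give $\beta_h\simeq0.048$ and $\beta_g\simeq0.23$. At $x=1/20$, Eq.~\eqref{PgPh} gives $P_h\simeq0.2P_Q$ and $P_g\simeq0.005P_Q$. An EMRI with $\eta=10^{-5}$ accumulates about $10^7$ radians of gravitational wave phase between $x=1/20$ and $x=1/10$, so neither channel can be dropped from a phase--coherent template.

\subsection{Bardeen and Hayward black holes}

Equation~\eqref{larmor} also applies to the magnetic NED solutions \cite{ABG} with $\cM=Mr^3/(r^\nu+g^\nu)^{3/\nu}$, where $\nu=2$ is the Bardeen black hole and $\nu=3$ is the Hayward black hole. We need only check that $U$ is positive in the nonextremal case.

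Put $\sigma=g^\nu/(r^\nu+g^\nu)$ and $N=1-f$. Then
\begin{equation}
r\cM'=3\sigma\cM,\qquad D=3(1-\sigma)\cM,\qquad rW=(\nu+3)\sigma D,\qquad 2c^2=1-3\sigma+\nu(1-2\sigma).
\end{equation}
Outside the outer horizon $\sigma<1/3$, so $0<c^2<(\nu+1)/2$. Moreover, $N^\nu$ is proportional to $\sigma(1-\sigma)^2$ and equals $1$ at the horizon, which gives $\sigma\le N^\nu/3$. Using $r=2\cM/N$ in Eq.~\eqref{Theta}, we find
\begin{equation}
\frac{\Theta}{D\cM}\ge1-\frac{(\nu-1)(\nu+3)}{3}\,(1-N)^2N^{\nu-1}>0\qquad(\nu=2,3).
\end{equation}

The resulting powers are listed in Table~\ref{tab}. In general, the dipole channel enters at $(3\lambda-4)$PN order and the metric deformation at $(2\lambda-1)$PN order. Within the class of Sec.~\ref{sec:low}, the dipole is thus the leading effect of the charge whenever $\mathcal L\propto F^p$ at weak field with $p<2$.

\begin{table}[ht]
\caption{Leading dipole power for a neutral body on a circular orbit, without a halo. The first row is the known Maxwell result.}
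\label{tab}
\centering
\small
\renewcommand{\arraystretch}{1.5}
\begin{tabular}{|l|c|c|c|c|c|}
\hline
Black hole & $\lambda$ & $\gamma$ & $P_{\rm dipole}/P_Q$ & Dipole order & Geodesic order\\
\hline\hline
Reissner--Nordstr\"om & $1$ & $2Q^2$ & $\frac{5}{48}(Q/M)^2x^{-1}$ & $-1$PN & $1$PN\\ \hline
Eq.~\eqref{action} & $3/2$ & $5Mg^2$ & $\frac{25\pi}{768}(g/M)^2x^{1/2}$ & $0.5$PN & $2$PN\\ \hline
Bardeen & $3/2$ & $15Mg^2$ & $\frac{25\pi}{256}(g/M)^2x^{1/2}$ & $0.5$PN & $2$PN\\ \hline
Hayward & $2$ & $18Mg^3$ & $\frac{5}{48}(g/M)^3x^{2}$ & $2$PN & $3$PN\\ \hline
\end{tabular}
\end{table}

\section{Conclusion}

In this work, we allowed the magnetic field and the halo of the \textit{MHDM} black hole to respond to an orbiting body. We reduced their even--parity dipole perturbations to a symmetric pair of wave equations and proved that the potential is positive for all $g<2M$ and all halo parameters. This gave an exact flux formula for arbitrary zoom--whirl orbits, and we showed that the total flux never vanishes.

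We then evaluated the flux for wide orbits of any eccentricity. The $F^{5/4}$ behavior of the Lagrangian replaces the Larmor law by an $\Omega^5$ law. The leading imprint of the charge thereby moves from $2$PN to $0.5$PN order, and that of the halo from $1$PN to $-1$PN order. Both effects speed up the inspiral.

These results have three limitations. First, the halo power relies on the equation of state \eqref{stress} and does not describe collisionless dark matter. Second, the closed forms require $a\gg M_T,r_s$. For tight orbits or extended halos, Eq.~\eqref{amp} must be integrated numerically, which we have not done. Third, we use linear perturbation theory with outgoing conditions. The tilt of the field lines grows as $\eta x^{1/2}(\Omega r)^{\lambda}$, so for an EMRI it stays small over many wavelengths, but we have not followed the nonlinear evolution of the waves farther out.

\end{document}
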